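\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{When Lipschitz dimension equals Nagata dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Lipschitz dimension of Cheeger and Kleiner equals the Nagata dimension in every metric space that avoids one configuration of almost-geodesics, which we call a comb. Up to a bi-Lipschitz change of metric, this characterizes the spaces of Lipschitz dimension at most one. We deduce that a Banach space is superreflexive if and only if all its subsets of Nagata dimension one have Lipschitz dimension one. In particular, such subsets embed bi-Lipschitzly in $L_1$. The same conclusion holds in nonnegatively curved spaces and in Carnot groups of step two. No result of this kind holds in the next dimension: every Banach space $Y$ with $\dim Y\geq 2$ contains a compact set of Nagata and Assouad dimension two whose Lipschitz dimension is $\dim Y$.
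\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cheeger and Kleiner \cite{CK13} proved that every metric space of Lipschitz dimension at most one admits a bi-Lipschitz embedding into $L_1$. To use their theorem one must construct a real-valued function that behaves well at every location and scale. This paper identifies the geometric obstruction to the existence of such functions. We first recall the definitions and the known results, and then state our theorems.

\subsection{Lipschitz dimension and Nagata dimension}
An \emph{$r$-path} in a metric space is a finite sequence whose consecutive points are at distance at most $r$.

\begin{definition}[\cite{CK13,Dav21}]
A Lipschitz map $f\colon X\to Y$ is \emph{Lipschitz light} if there is $C\geq1$ such that, for all $r>0$, every $r$-path $P$ with $\diam f(P)\leq r$ has $\diam P\leq Cr$. The \emph{Lipschitz dimension} $\dim_L X$ is the least $n$ for which there is a Lipschitz light map $X\to\RR^n$, and is $\infty$ if there is no such $n$.
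\end{definition}

A compact metric space has a light map to $\RR^n$ exactly when its covering dimension is at most $n$. The metric counterpart of covering dimension is the Nagata dimension $\dim_N$, recalled in Section \ref{sec:notation}, and one might hope that $\dim_L=\dim_N$. David \cite{Dav21} showed that $\dim_N X\leq\dim_L X$, and that the two vanish together. He also showed that non-abelian Carnot groups have infinite Lipschitz dimension, although their Nagata dimension is finite. He asked whether a compact space of Nagata dimension one can have larger Lipschitz dimension, and whether porous subsets of $\RR^n$ have Lipschitz dimension at most $n-1$.

Equality of the two dimensions has been proved for particular classes of spaces. These include trees, Euclidean buildings and Sierpi\'nski carpets \cite{Dav21}, weak quasicircles \cite{Fre}, quasiconformal trees \cite{FG}, and the slit carpet \cite{EBJ}. The closest predecessor of our work is David's theorem \cite{Dav23} that equality holds for every snowflake $(X,d^\alpha)$, $0<\alpha<1$.

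\subsection{Results of the present paper}
A snowflake contains no almost-geodesics. We show that it is enough to exclude a family of almost-geodesics that all cross a connected set in the same direction.

\begin{definition}\label{def:comb}
Let $0<\eps<1$ and $r>0$. An \emph{$\eps$-comb of size $r$} in $X$ is a finite sequence of maps $\gamma_0,\dots,\gamma_m\colon[-r,r]\to X$, not necessarily continuous, such that
\begin{enumerate}[(C1)]
\item $d(\gamma_i(s),\gamma_i(t))\leq|s-t|+\eps r$ for all $i,s,t$;
\item $d(\gamma_i(s),\gamma_j(t))\geq|s-t|-\eps r$ for all $i,j,s,t$;
\item $(\gamma_0(0),\dots,\gamma_m(0))$ is an $\eps r$-path, and $d(\gamma_0(0),\gamma_m(0))\geq r$.
\end{enumerate}
The $\gamma_i$ are the \emph{teeth}, and the path in (C3) is the \emph{spine}. The space $X$ is \emph{comb-free} if, for some $\eps$, it contains no $\eps$-comb of any size.
\end{definition}

The model is a family of closely spaced parallel segments in the plane. In a general space the teeth may merge or diverge. Our main theorem assumes no compactness, doubling or connectivity.

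\begin{theorem}\label{thm:main}
If $X$ is a comb-free metric space, then $\dim_L X=\dim_N X$.
\end{theorem}

In dimension one there is a converse, which gives a geometric description of the spaces covered by the Cheeger--Kleiner embedding theorem.

\begin{theorem}\label{thm:char}
A metric space $X$ satisfies $\dim_L X\leq1$ if and only if $\dim_N X\leq1$ and $X$ is bi-Lipschitz equivalent to a comb-free space.
\end{theorem}

When geodesic lines do not branch, the teeth of a comb sweep out a two-dimensional set. This leads to an exact answer to David's first question for subsets of Banach spaces.

\begin{theorem}\label{thm:banach}
The following are equivalent for a Banach space $Y$.
\begin{enumerate}[(i)]
\item $Y$ is superreflexive.
\item Every $X\subseteq Y$ with $\dim_N X\leq1$ has $\dim_L X\leq1$.
\item Every compact doubling set $X\subseteq Y$ with $\dim_N X\leq1$ has $\dim_L X<\infty$.
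\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:L1}
Let $Y$ be a superreflexive Banach space, a complete geodesic space of nonnegative Alexandrov curvature (of any dimension), an $\mathrm{RCD}(0,N)$ space with $N<\infty$, or a sub-Riemannian Carnot group of step two. Then every $X\subseteq Y$ with $\dim_N X\leq1$ has $\dim_L X\leq1$, and hence admits a bi-Lipschitz embedding into $L_1$.
\end{corollary}

For instance, the Menger sponge has Lipschitz dimension one. Also, the failure of the Heisenberg group to embed in $L_1$ \cite{CK10} cannot be detected on any subset of Nagata dimension one.

Our last theorem shows that these results are special to dimension one. We write $\dim_A$ for Assouad dimension.

\begin{theorem}\label{thm:two}
Every Banach space $Y$ with $2\leq\dim Y\leq\infty$ contains a compact set $X$ with $\dim_N X=\dim_A X=2$ and $\dim_L X=\dim Y$.
\end{theorem}

Lang and Plaut \cite{LP} asked whether every doubling subset of Hilbert space embeds bi-Lipschitzly in a Euclidean space, and a counterexample was recently found in \cite{OAI}. Theorem \ref{thm:two} shows that the answer stays negative when embeddings are replaced by Lipschitz light maps. Since $\dim_N\leq\dim_A$, Corollary \ref{cor:L1} shows that two is the least Assouad dimension for which this can happen. In Euclidean space we obtain a complete picture.

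\begin{corollary}\label{cor:Rn}
Let $n\geq2$. The pairs $(\dim_N X,\dim_L X)$ realized by non-empty sets $X\subseteq\RR^n$ are exactly $(0,0)$, $(1,1)$, and $(a,b)$ with $2\leq a\leq b\leq n$. Every porous subset of $\RR^n$ has Lipschitz dimension at most $n-1$ if $n=2$, but not if $n\geq3$.
\end{corollary}

\subsection{Remarks on the proofs}
Theorem \ref{thm:main} is proved in Section \ref{sec:main}. We make a map light at one scale after another. The difficulty is that the Lipschitz constants of the corrections must not add up, so we keep the Lipschitz constant at small scales at most $1$ throughout. A function with this property can be flattened except along almost-geodesics on which it has almost maximal slope. If these passed through all points of a long path on which the function is nearly constant, they would form a comb. Thus we can flatten the function exactly where a correction is needed.

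The flattening uses inf- and sup-convolutions, as in \cite{LL}. The principle that Lipschitz functions are flexible where there are few curves is familiar from, for example, \cite{Bate}. The correction added after flattening is a bump map of the kind used in \cite{Dav23}.

Section \ref{sec:one} proves Theorem \ref{thm:char} and Corollary \ref{cor:L1}. Section \ref{sec:examples} contains the two constructions needed for Theorems \ref{thm:banach} and \ref{thm:two}. Both adapt earlier non-embedding arguments, which are credited there.

\section{Notation and definitions}\label{sec:notation}

Balls $B(x,r)$ and neighborhoods $N_r(F)$ are open. A map $f$ is \emph{$L$-Lipschitz at scale $s$} if $|f(x)-f(y)|\leq Ld(x,y)$ whenever $d(x,y)\leq s$. We often use the following fact.
\begin{equation}\label{eq:subpath}
\parbox{0.85\textwidth}{If $P$ is an $r$-path with $\diam P\geq2t$ and $x\in P$, then $P$ contains an $r$-path that starts at $x$, stays in $B(x,t+r)$, and ends at distance at least $t$ from $x$.}
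\end{equation}

We use the following description of Nagata dimension \cite[Proposition 2.5]{LS}. One has $\dim_N X\leq n$ if and only if there is $c\geq1$ such that, for each $s>0$, there is a decomposition
\begin{equation}\label{eq:nagata}
X=A_0\cup\dots\cup A_n
\end{equation}
for which every $s$-path contained in a single $A_k$ has diameter at most $cs$.

A set is \emph{$(K,q)$-homogeneous} if, for $0<r\leq R$, each of its subsets of diameter at most $R$ can be covered by at most $K(R/r)^q$ sets of diameter at most $r$. The Assouad dimension is the infimum of the $q$ for which this holds with some $K$. It is finite exactly for doubling spaces.

All three dimensions are bi-Lipschitz invariants and do not increase on passing to subsets. We have $\dim_N\leq\dim_A$ by \cite[Theorem 1.1]{LDR}. By \cite{Dav21}, we have $\dim_N\leq\dim_L$, and $\dim_N X=0$ implies $\dim_L X=0$.

\section{Lipschitz light maps on comb-free spaces}\label{sec:main}

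Throughout this section $X$ contains no $\eps$-comb, and $\eta=\eps/25$. In view of the facts just quoted, we may assume that $n=\dim_N X$ satisfies $1\leq n<\infty$. We let $c$ be the constant in \eqref{eq:nagata}, and give $\RR^n$ the maximum norm.

\subsection{Reducing the slope}
The next lemma is the only place where the absence of combs is used.

\begin{lemma}\label{lem:slack}
Let $Z\subseteq X$, let $r>0$, and let $g\colon Z\to\RR$ be $1$-Lipschitz at scale $2r$. Then there are $\tilde g\colon Z\to\RR$ and $G\subseteq Z$ such that
\begin{enumerate}[(a)]
\item $|\tilde g-g|\leq2\eta r$;
\item $\tilde g$ is $1$-Lipschitz at scale $\eta r$;
\item $\tilde g$ is $(1-\eta)$-Lipschitz at scale $\eta r$ on $Z\cap N_{\eta r}(G)$;
\item every $\eta r$-path $P\subseteq Z$ whose endpoints are at least $r$ apart and which satisfies $\diam g(P)\leq5\eta r$ meets $G$.
\end{enumerate}
\end{lemma}

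\begin{proof}
We work in $Z$ and rescale so that $r=1$. Let $D(x,y)\in[0,\infty]$ be the infimum of the lengths $\sum d(x_{i-1},x_i)$ of $\eta$-paths from $x$ to $y$. Then $D$ satisfies the triangle inequality, $D(x,y)=d(x,y)$ if $d(x,y)\leq\eta$, and $|g(x)-g(y)|\leq D(x,y)$.

Put $\omega(t)=t-2\eta\min\{t,2\}$. This function is increasing and $1$-Lipschitz, has slope $1-2\eta$ on $[0,2]$, and satisfies $\omega(t)\geq t-4\eta$. Define
\[
u(x)=\inf_y\,[\,g(y)+\omega(D(x,y))\,],\qquad v(x)=\sup_y\,[\,g(y)-\omega(D(x,y))\,],
\]
and $\tilde g=(u+v)/2$. We have $g-4\eta\leq u\leq g\leq v\leq g+4\eta$, and both $u$ and $v$ are $1$-Lipschitz at scale $\eta$. This gives (a) and (b).

Call $x$ \emph{backward tight} if there is $y$ with
\[
1<D(x,y)<g(x)-g(y)+5\eta.
\]
Call $x$ \emph{forward tight} if the same holds with $-g$ in place of $g$. Let $G$ be the set of $z$ such that $B(z,2\eta)$ contains no backward tight point, or contains no forward tight point.

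Let $d(x,x')\leq\eta$, and suppose that $x$ is not backward tight. Every $y$ with $D(x,y)>1$ then satisfies
\[
g(y)+\omega(D(x,y))\geq g(x)+\eta\geq u(x)+\eta.
\]
So the infimum defining $u(x)$ may be restricted to those $y$ with $D(x,y)\leq1$. For such $y$ we have $D(x',y)\leq D(x,y)+d(x,x')\leq2$. Therefore
\[
u(x')-u(x)\leq(1-2\eta)\,d(x,x').
\]
In the same way, if $x'$ is not forward tight, then $v(x')-v(x)\leq(1-2\eta)d(x,x')$. If $x\in N_\eta(G)$, then $x$ and $x'$ lie in $B(z,2\eta)$ for some $z\in G$, so one of these two cases occurs. Hence $\tilde g(x')-\tilde g(x)\leq(1-\eta)d(x,x')$. Exchanging $x$ and $x'$ gives (c).

For (d), suppose that $P=(z_0,\dots,z_m)$ is such a path and misses $G$. Fix $i$, and take a backward tight point $x\in B(z_i,2\eta)$. There is an $\eta$-path from $x$ to some point $y$ whose length $\ell$ satisfies $1<\ell<g(x)-g(y)+5\eta$. For $0<t\leq1$, let $\gamma_i(-t)$ be the last point of this path whose distance $t'$ from $x$, measured along the path, is at most $t$. Then $t-\eta<t'\leq t$. Since $g$ drops by at most $\ell-t'$ on the rest of the path,
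\[
t'-5\eta\leq g(x)-g(\gamma_i(-t))\leq t'.
\]
Define $\gamma_i(t)$ for $0<t\leq1$ in the same way, using a forward tight point in $B(z_i,2\eta)$. Finally put $\gamma_i(0)=z_i$. For $s,t\in[-1,1]$ we obtain
\[
d(\gamma_i(s),\gamma_i(t))\leq|s-t|+4\eta,\qquad|g(\gamma_i(t))-g(z_i)-t|\leq8\eta.
\]
The first inequality gives (C1). If $d(\gamma_i(s),\gamma_j(t))>2$, then (C2) is trivial. Otherwise
\[
d(\gamma_i(s),\gamma_j(t))\geq|g(\gamma_i(s))-g(\gamma_j(t))|\geq|s-t|-16\eta-5\eta.
\]
Condition (C3) holds by the choice of $P$. We have found an $\eps$-comb, a contradiction.
\end{proof}

\subsection{Lightness at one scale}
We will apply Lemma \ref{lem:slack} repeatedly, at smaller and smaller scales. The following definition records what is kept from one step to the next.

\begin{definition}
Let $f=(f_1,\dots,f_n)\colon X\to\RR^n$, $F\subseteq X$, $\sigma\in(0,1]$ and $\lambda\in(0,1]^n$. The pair $(f,F)$ is \emph{$(\sigma,\lambda)$-prepared} if
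\begin{enumerate}[(P1)]
\item $f$ is $1$-Lipschitz at scale $\sigma$;
\item each $f_i$ is $\lambda_i$-Lipschitz at scale $\sigma$ on $N_\sigma(F)$;
\item every $\sigma$-path $P$ with $\diam P\geq1$ and $\diam f(P)\leq\sigma$ meets $F$.
\end{enumerate}
\end{definition}

Given $F$ and $\sigma$, fix a $(4/\sigma)$-Lipschitz function $\chi_{F,\sigma}\colon X\to[0,1]$ that equals $1$ on $N_{\sigma/2}(F)$ and vanishes off $N_{3\sigma/4}(F)$.

\begin{lemma}\label{lem:step}
Let $(f,F)$ be $(\sigma,\lambda)$-prepared, and fix $i$ such that $\lambda_i=1$ or $\lambda_i\leq1-\eta$. Put $\sigma'=\lambda_i\eta\sigma/8$, and let $\lambda'$ be obtained from $\lambda$ by multiplying $\lambda_i$ by $1-\eta$. Then there is a $(\sigma',\lambda')$-prepared pair $(f',F')$ with $|f'-f|\leq2\sigma'$.
\end{lemma}

\begin{proof}
If $\lambda_i=1$, put $Z=X$ and $\chi\equiv1$. Otherwise put $Z=N_\sigma(F)$ and $\chi=\chi_{F,\sigma}$. Apply Lemma \ref{lem:slack} to $g=f_i/\lambda_i$ on $Z$ with $r=\sigma/8$, and note that $\sigma'=\lambda_i\eta r$. Set
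\[
f_i'=(1-\chi)f_i+\chi\lambda_i\tilde g\ \text{ on }Z,\qquad F'=G\cap N_{\sigma/4}(F).
\]
Leave $f_i$ unchanged off $Z$, and leave the other coordinates unchanged. By (a), $|f'-f|\leq2\sigma'$.

If $\lambda_i=1$, then (P1) follows from (b). Suppose that $\lambda_i\leq1-\eta$ and $d(x,y)\leq\sigma'$. If $x$ or $y$ lies outside $Z$, then $\chi$ vanishes at both points. If both lie in $Z$, then by (a) and (b)
\[
|f_i'(x)-f_i'(y)|\leq\Bigl(\lambda_i+\frac4\sigma\cdot2\eta r\Bigr)d(x,y)=(\lambda_i+\eta)\,d(x,y)\leq d(x,y).
\]
This proves (P1). The set $N_{\sigma'}(F')$ lies in $N_{\sigma/2}(F)\cap N_{\eta r}(G)$, where $f_i'=\lambda_i\tilde g$. So (P2) follows from (c).

Let $P$ be a $\sigma'$-path with $\diam P\geq1$ and $\diam f'(P)\leq\sigma'$. Then $\diam f(P)\leq5\sigma'\leq\sigma$, so $P$ contains a point $x\in F$. By \eqref{eq:subpath}, $P$ contains a $\sigma'$-path $Q\subseteq B(x,2r)\subseteq N_{\sigma/4}(F)$ whose endpoints are at least $r$ apart. We have $\diam g(Q)\leq5\sigma'/\lambda_i=5\eta r$. By (d), $Q$ meets $G$, and therefore meets $F'$. This proves (P3).
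\end{proof}

\begin{proposition}\label{prop:onescale}
There is $\delta\in(0,1)$, depending only on $\eps$, $n$ and $c$, with the following property. If $R>0$ and $f\colon X\to\RR^n$ is $1$-Lipschitz at scale $R$, then there is $\hat f\colon X\to\RR^n$ such that
\begin{enumerate}[(i)]
\item $|\hat f-f|\leq R$;
\item $\hat f$ is $1$-Lipschitz at scale $\delta R$;
\item $\diam\hat f(P)>\delta R$ for every $\delta R$-path $P$ with $\diam P\geq R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Rescale so that $R=1$. The pair $(f,X)$ is $(1,(1,\dots,1))$-prepared. Put $\kappa=1/(120c)$. Apply Lemma \ref{lem:step} to each coordinate in turn, until every $\lambda_i$ is at most $\kappa$. This gives a $(\sigma,(\kappa,\dots,\kappa))$-prepared pair $(h,F)$, where $\sigma$ depends only on $\eps,n,c$. The scale drops by a factor of at least $200$ at each step, so $|h-f|\leq1/2$.

Put $s=\sigma/(20c)$, and take a decomposition \eqref{eq:nagata} at scale $3s$. Define a $1$-Lipschitz map $\varphi\colon X\to[0,s]^n$ by
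\[
\varphi_k(x)=\max\{0,\,s-\dist(x,A_k)\},\qquad k=1,\dots,n.
\]
We claim that
\begin{equation}\label{eq:bump}
\diam\varphi(Q)=s\ \text{ for every $s$-path $Q$ with }\diam Q\geq6cs.
\end{equation}
Indeed, $Q\not\subseteq A_0$, so some $\varphi_k$ takes the value $s$ on $Q$. If $\varphi_k$ were positive on all of $Q$, we could move each point of $Q$ by less than $s$ to get a $3s$-path in $A_k$. This would give $\diam Q\leq3cs+2s<6cs$. So $\varphi_k$ also takes the value $0$ on $Q$.

Now let
\[
\hat f=h+\tfrac14\chi_{F,\sigma}\,\varphi,\qquad\delta=s/8.
\]
Clearly (i) holds. The added term is $\frac12$-Lipschitz and vanishes off $N_{3\sigma/4}(F)$. Since $\kappa\leq\frac12$, (P1) and (P2) give (ii).

Suppose that $P$ violates (iii). Then $\diam h(P)\leq\delta+s/4\leq\sigma$, so $P$ contains a point $x\in F$. By \eqref{eq:subpath}, $P$ contains a $\delta$-path $Q\subseteq B(x,7cs)\subseteq N_{\sigma/2}(F)$ with $\diam Q\geq6cs$. As $\diam Q\leq14cs\leq\sigma$, (P2) and \eqref{eq:bump} give
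\[
\diam\hat f(Q)\geq\frac s4-14\kappa cs>\frac s8=\delta.
\]
This is a contradiction.
\end{proof}

\subsection{Lightness at all scales}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\theta=\delta/8$. Fix $R_0>0$ and let $R_k=\theta^kR_0$. Let $f^0=0$, and obtain $f^{k+1}$ from $f^k$ by Proposition \ref{prop:onescale} with $R=R_k$. This is possible because $R_{k+1}\leq\delta R_k$. The maps $f^k$ converge to a map $f$ with $|f-f^k|\leq2R_k$.

If $R_{k+1}<d(x,y)\leq R_k$, then
\[
|f(x)-f(y)|\leq d(x,y)+4R_k\leq(1+4/\theta)\,d(x,y).
\]
If $d(x,y)>R_0$, then $|f(x)-f(y)|\leq4R_0\leq4d(x,y)$. So $f$ is $(1+4/\theta)$-Lipschitz.

Let $P$ be an $r$-path with $\diam f(P)\leq r$, where $r\leq\delta R_0/2$. Let $k$ be the largest index with $r\leq\delta R_k/2$. Then
\[
\diam f^{k+1}(P)\leq r+4R_{k+1}\leq\delta R_k.
\]
By (iii), $\diam P<R_k<2r/(\delta\theta)$.

It remains to remove the restriction on $r$. Translate $f$ so that it vanishes at a fixed base point, and take a pointwise limit along an ultrafilter as $R_0\to\infty$. The limit $f^\infty$ is Lipschitz. Let $P$ be an $r$-path with $\diam f^\infty(P)\leq r$. Since $P$ is finite, $\diam f(P)\leq2r$ for some arbitrarily large values of $R_0$. Hence $\diam P\leq4r/(\delta\theta)$, and $f^\infty$ is Lipschitz light.
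\end{proof}

\section{Spaces of Nagata dimension one}\label{sec:one}

\subsection{The characterization}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Sufficiency follows from Theorem \ref{thm:main} and bi-Lipschitz invariance. Conversely, let $h\colon X\to\RR$ be Lipschitz light with constant $C\geq1$. Then $\dim_N X\leq1$. Put $\eps=1/(50C)$ and
\[
d'(x,y)=|h(x)-h(y)|+\eps\,d(x,y).
\]
This metric is bi-Lipschitz equivalent to $d$. Suppose that $(X,d')$ contains an $\eps$-comb $\gamma_0,\dots,\gamma_m$. Rescaling $d$ and $h$ together, we may take its size to be $1$. After discarding the teeth beyond the first one with $d'(\gamma_0(0),\gamma_i(0))\geq1$, we may assume that the spine lies within $d'$-distance $1+\eps$ of $\gamma_0(0)$.

Let $S$ be the union of the images of the teeth. Then $\diam h(S)\leq4+4\eps\leq5$. Any two points of $S$ are joined in $S$ by a $2\eps$-path for $d'$, which is a $2$-path for $d$. By lightness, $S$ has $d$-diameter at most $5C$. Therefore
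\[
d'(x,y)-\tfrac1{10}\leq|h(x)-h(y)|\leq d'(x,y)\qquad(x,y\in S).
\]
Put $\beta=\frac1{10}+\eps<\frac14$, and normalize so that $h(\gamma_0(0))=0$. The numbers $h(\gamma_0(1))$ and $h(\gamma_0(-1))$ have modulus at most $1+\beta$, and they differ by at least $2-\beta$. So they have opposite signs, and each has modulus in $[1-2\beta,1+\beta]$. The modulus of $h(\gamma_m(0))$ lies in $[1-\beta,1+\beta]$. Thus $h(\gamma_m(0))$ is within $3\beta$ of one of the numbers $h(\gamma_0(\pm1))$. But by (C2) it differs from both by at least $1-\beta>3\beta$, a contradiction.
\end{proof}

\subsection{Non-branching lines}
A \emph{line} is an isometric embedding of $\RR$. We say that $(Y,d)$ has \emph{non-branching lines} if, in every ultralimit of pointed rescalings $(Y,\lambda_kd,y_k)$, two lines that agree on a half-line are equal.

\begin{proposition}\label{prop:nonbranching}
If $Y$ has non-branching lines and $X\subseteq Y$ has $\dim_N X\leq1$, then $X$ is comb-free.
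\end{proposition}

\begin{proof}
Suppose that $X$ contains $\eps_k$-combs $\gamma^k_0,\dots,\gamma^k_{m_k}$ with $\eps_k\to0$. Rescale the metric, depending on $k$, so that the $k$th comb has size $r_k=\eps_k^{-1/2}$. Then $r_k\to\infty$, while the additive error $\eps_kr_k$ tends to $0$. We claim that
\begin{equation}\label{eq:close}
\max_i\,\sup_{|t|\leq1}d(\gamma_i^k(t),\gamma_{i+1}^k(t))\to0.
\end{equation}
If not, choose offending indices $i$ along a subsequence, and take an ultralimit based at $\gamma_i^k(0)$. The two adjacent teeth converge to distinct lines $\gamma,\gamma'$ with $\gamma(0)=\gamma'(0)$ and $d(\gamma(s),\gamma'(t))\geq|s-t|$. The curve that follows $\gamma$ on $(-\infty,0]$ and $\gamma'$ on $[0,\infty)$ is then a line. It agrees with each of $\gamma$ and $\gamma'$ on a half-line, so $\gamma=\gamma'$. This contradiction proves \eqref{eq:close}.

Let $c$ be the Nagata constant of $X$, and fix an integer $M>2c$. Consider the rectangular array of points $\gamma_i^k(j/M)$, where $0\leq i\leq m_k$ and $|j|\leq M$. For large $k$, neighboring points of the array, including diagonal neighbors, are at distance at most $1/c$. Color the array using a decomposition $X=A_0\cup A_1$ as in \eqref{eq:nagata} with $s=1/c$. By the Hex theorem \cite{Gale}, some monochromatic path of neighbors joins two opposite sides of the array. This path has diameter at most $1$.

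However, a path from $j=-M$ to $j=M$ has diameter at least $2-o(1)$ by (C2). A path from $i=0$ to $i=m_k$ has diameter at least $r_k-2-o(1)$ by (C1) and (C3). Both are impossible for large $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L1}]
The embedding follows from the dimension bound by \cite[Theorem 1.7]{CK13}. By Theorem \ref{thm:main} and Proposition \ref{prop:nonbranching}, it is enough to check that each $Y$ has non-branching lines.

A superreflexive space has an equivalent uniformly convex norm \cite{Enflo}, which we may use. Its ultrapowers are uniformly convex, so their lines are affine.

The four-point condition for nonnegative curvature is invariant under scaling and passes to ultralimits. It rules out branching of geodesics.

The class of $\mathrm{RCD}(0,N)$ spaces is closed under rescaling and pointed limits \cite{GMS}, and such a space splits isometrically along each of its lines \cite{Gigli}. In the resulting $\ell_2$-product, a line that shares a ray with the splitting line equals it.

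The ultralimits of rescalings of a Carnot group are isometric to the group. In step two, its lines are left translates of horizontal one-parameter subgroups \cite[Proposition 5.6]{HLD}.
\end{proof}

This also proves (i)$\Rightarrow$(ii) in Theorem \ref{thm:banach}, and (ii)$\Rightarrow$(iii) is trivial.

\section{Sets of large Lipschitz dimension}\label{sec:examples}

Both constructions use widely separated scales, so that only one stage is visible at a time. The next lemma turns this into a dimension bound.

\begin{lemma}\label{lem:cover}
Let $X$ be a totally bounded subset of a metric space $Y$, and let $K,q>0$. Suppose that for every $\Lambda>3$ there is $R_0>0$ such that each subset of $X$ of diameter at most $R\leq R_0$ lies in the $(R/\Lambda)$-neighborhood of a $(K,q)$-homogeneous subset of $Y$. Then $\dim_A\overline X\leq q$.
\end{lemma}

\begin{proof}
Such a subset is covered by $K(3\Lambda)^q$ sets of diameter at most $3R/\Lambda$. Iterate this, and use total boundedness for the scales above $R_0$. We get $\dim_A\overline X\leq\log(K(3\Lambda)^q)/\log(\Lambda/3)$. Now let $\Lambda\to\infty$.
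\end{proof}

\subsection{Non-superreflexive spaces}
The following proposition completes the proof of Theorem \ref{thm:banach}. It uses the increasing-stretch argument of Laakso \cite{Laakso} and Lang--Plaut \cite{LP}, with a comb in place of each diamond. For embeddings of diamond graphs in non-superreflexive spaces, and the use of trees of vectors to build families of geodesics, see \cite{JS,Ost}.

\begin{proposition}
Every non-superreflexive Banach space $Y$ contains a compact set $X$ with $\dim_A X\leq1$ and $\dim_L X=\infty$.
\end{proposition}

\begin{proof}
Up to an equivalent norm, $Y=\RR\oplus_\infty E$ with $E$ non-superreflexive. By a theorem of James \cite{James}, there is $\delta>0$ such that for every $N$ the unit ball of $E$ contains vectors $x_\tau$, indexed by words of length at most $N$ in the signs $\pm$, with
\[
x_\emptyset=0,\qquad x_{\tau\pm}=x_\tau\pm y_\tau,\qquad\delta\leq\|y_\tau\|\leq1.
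\]
(The root is moved to $0$ by translating the tree and halving it.)

\emph{A planar comb.} For $a\in\{\pm1\}^{\mathbb N}$, let $\psi_a$ be the continuous function on $[0,1]$ with $\psi_a(0)=0$, with slope $a_l$ on $[\frac12-2^{-l},\frac12-2^{-l-1}]$ for $l\geq1$, and with $\psi_a(1-t)=\psi_a(t)$. Let $\Phi$ be the union of the graphs of all the $\psi_a$. Let $\Phi_N$ be the union of those graphs for which $a_l=1$ for all $l>N$.

The set $\Phi_N$ is a finite embedded graph of degree at most three, with edges of slope $\pm1$. Its endpoints $(0,0)$ and $(1,0)$ have degree two. We count its points over $t=\frac12$ as vertices and call them \emph{midpoints}. They are $2^{-N}$ apart and span an interval of length $1-2^{-N}$.

A set of diameter $R$ meets $O(1+2^lR)$ of the segments of $\Phi$ of width $2^{-l-1}$. It meets $O(1)$ segments of width greater than $R$ in all. The segments of width less than $r$ lie within $O(r)$ of the line $t=\frac12$. So a subset of $\Phi$ of diameter $R\geq r$ is covered by $O((R/r)(1+\log(R/r)))$ sets of diameter $r$. It follows that
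\[
\Phi^*=(\RR\times\{0\})\cup(\Phi+(\mathbb Z\times\{0\}))
\]
is $(K_q,q)$-homogeneous for every $q>1$.

\emph{The construction.} Let $e$ be a segment in $Y$ from $p$ to $p+\ell(e)(1,x_\tau)$, where $|\tau|<N$. Its length is $\ell(e)$. To \emph{refine} $e$ with parameter $M$, keep its two outer thirds as edges, with the same label $\tau$. Cut the middle third into $M$ pieces of length $\ell=\ell(e)/(3M)$. Replace the piece starting at $p'$ by the image of $\Phi_N$ under
\[
(t,s)\mapsto p'+\ell\,(t,\;tx_\tau+sy_\tau).
\]
The edges of this image have direction $(1,x_{\tau\pm})$ and get the label $\tau\pm$. Call the resulting graph $e^*$. If $e$ is not refined, we put $e^*=e$. The maps $(t,s)\mapsto(t,tx_\tau+sy_\tau)$ are bi-Lipschitz with a constant depending only on $\delta$. So the sets $e^*$ are uniformly homogeneous with each exponent $q>1$.

Starting from $G_0=[0,1]\times\{0\}$, we build graphs $G_j$ in rounds $N=1,2,\dots$. In round $N$, take the edge at the origin, which always has direction $(1,0)$, and label it by the root of the tree of height $N$. This edge is generation $0$. For $i=0,\dots,N-1$, refine all edges of generation $i$ to obtain generation $i+1$. Each generation takes us from one graph $G_j$ to the next.

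We choose the parameter $M_j$ for this step as follows. Assume that $G_j$ is an embedded graph of degree at most four. Choose $\sigma_j\leq\sigma_{j-1}/2$ positive and less than the distance between any two disjoint edges of $G_j$. Take $M_j\geq\max\{2M_{j-1},20(j+1)/\sigma_j\}$. The new part of $e^*$ lies within $1/M_j$ of the middle third of $e$, which is disjoint from all other edges. So, if $M_j$ is large enough, $G_{j+1}$ is again embedded and has degree at most four. Let $X$ be the closure of the set of all vertices of all the $G_j$. It lies within $2/M_j$ of $G_j$ for every $j$, and so is compact.

\emph{Assouad dimension.} Let $A\subseteq X$ have diameter at most $R$, where $\sigma_{j+1}/2<R\leq\sigma_j/2$. Then $A$ lies in the neighborhood of radius $3/M_{j+1}<R/(j+2)$ of $G_{j+1}=\bigcup_{e\in G_j}e^*$. The edges $e$ for which $e^*$ comes this close to $A$ are at mutual distance less than $\sigma_j$. They therefore intersect pairwise, and there are at most seven of them. Lemma \ref{lem:cover} gives $\dim_A X\leq q$ for every $q>1$.

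\emph{Lipschitz dimension.} Let $f$ be a $1$-Lipschitz map from $X$ to a Euclidean space. For an edge $e$ from $p$ to $p'$, oriented by the first coordinate, put $D(e)=(f(p')-f(p))/\ell(e)$. Fix a round $N$, and let $m_i\in[0,1]$ be the maximum of $|D(e)|$ over generation $i$. For some $i<N$ we have $m_{i+1}^2-m_i^2\leq1/N$. Choose $e$ in generation $i$ with $|D(e)|=m_i$.

Along any oriented edge path joining the ends of $e^*$, the vector $D(e)$ is the average of the $D(e')$, weighted by length. Hence
\[
\sum_{e'}\ell(e')\,|D(e')-D(e)|^2=\sum_{e'}\ell(e')\,|D(e')|^2-\ell(e)m_i^2\leq\frac{\ell(e)}N.
\]
Apply this to a path that maximizes the left side in each of the $M$ copies of $\Phi_N$. We find one copy, of width $\ell=\ell(e)/(3M)$, in which the corresponding sum is at most $3\ell/N$ for every oriented path across it. By Cauchy--Schwarz, $f$ maps all midpoints of this copy to within $\ell\sqrt{3/N}$ of a single point.

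These midpoints form a $2^{-N}\ell$-path of diameter at least $\delta\ell/2$, whose image has diameter at most $4\ell/\sqrt N$. Since $N$ is arbitrary, $f$ is not Lipschitz light.
\end{proof}

\subsection{Two-dimensional sets}
We now prove Theorem \ref{thm:two}. We follow \cite{OAI} in using sheets offset over thin rows and wide columns, and in choosing a lexicographically extremal derivative. The new feature is that our rows carry whole discretized segments. This lets us turn a Lipschitz light map on $X$ into a map on all of $Y$ that collapses no segment.

We may assume that $Y$ is separable and, up to an equivalent norm, that $Y=\RR^2\oplus E$ with $\|(x,y,w)\|=\max\{|x|,|y|,\|w\|\}$. Let $\mathcal D=\mathbb Q^2\oplus\mathcal D_E$, where $\mathcal D_E$ is a countable dense $\mathbb Q$-linear subspace of $E$. A \emph{chain} is a sequence $(a+\frac im(b-a))_{i=0}^m$ with $a,b\in\mathcal D$ and $m\geq1$. List all chains as $S_1,S_2,\dots$, with $0\in S_1$.

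\subsubsection{The periodic pattern}
Fix $n$. Let $W$ be the finite set of $E$-components of the points of $S_1,\dots,S_n$. We call its elements \emph{labels}; note that $0\in W$. Let $\rho\geq1$ bound the norms of the points of $S_1,\dots,S_n$, and put $H=10\rho$. Choose $0<\kappa\leq\rho$ so that distinct labels are at least $4\kappa$ apart. These data depend only on $n$.

For an integer $M\geq H$ we define the \emph{$(n,M)$-pattern}. Its \emph{columns} are the open vertical strips $(lM,(l+1)M)\times\RR$, $l\in\mathbb Z$, labeled periodically by the elements of $W$. For each $i\leq n$ and each $a=(a_1,a_2,w)\in S_i$, the strip
\[
\RR\times\bigl((i-\tfrac12)H+a_2+(-\kappa,\kappa)\bigr)
\]
and its vertical translates by multiples of $nH$ are \emph{rows} with label $w$. Rows may overlap. The rows coming from one chain and one translate form a \emph{group}. The pattern is periodic, with \emph{cells} of width $|W|M$ and height $nH$.

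For $w\neq0$, let $U_w$ be the union of the rows and columns with label $w$, and let $U_0=\RR^2$. Put
\[
\Gamma=\bigcup_{w\in W}U_w\times\{w\}\subseteq Y.
\]

We claim that $\Gamma$ is $(K,2)$-homogeneous for an absolute constant $K$. Affine planes in normed spaces are uniformly homogeneous with exponent $2$. Consider covering a subset of $\Gamma$ of diameter at most $R$ by sets of diameter at most $r$, in three ranges.
\begin{itemize}
\item If $r\geq3\rho$, use that $\Gamma$ lies within $\rho$ of $\RR^2\times\{0\}$.
\item If $3\kappa\leq r\leq R\leq3\rho$, the subset lies over at most two columns and one group. Since chains are collinear, the part of $\Gamma$ coming from the rows of one group lies within $\kappa$ of an affine plane. So the subset lies within $\kappa$ of four planes.
\item If $R\leq3\kappa$, the subset has only one label, and lies in a plane.
\end{itemize}
In each range $O((R/r)^2)$ sets suffice. Multiplying at most three such bounds proves the claim.

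\subsubsection{The set and its Assouad dimension}
Choose a sequence of patterns in which every $(n,M)$-pattern occurs infinitely often. We mark the data of the $j$th pattern with the index $j$. Choose scales $r_j>0$ with $r_{j+1}\rho_{j+1}\leq r_j\kappa_j/(4j)$. Then
\begin{equation}\label{eq:tail}
\sum_{l>j}r_l\rho_l\leq\frac{r_j\kappa_j}{2j}.
\end{equation}
For each finitely supported sequence $\mathbf w=(w_j)$ with $w_j\in W_j$, put
\[
\Omega_{\mathbf w}=(0,1)^2\cap\bigcap_jr_jU_{j,w_j},\qquad z_{\mathbf w}=\sum_jr_jw_j.
\]
The set $\Omega_{\mathbf w}$ is open. Let $X_0$ be the union of the \emph{sheets} $\Omega_{\mathbf w}\times\{z_{\mathbf w}\}$, and let $X=\overline{X_0}$. By \eqref{eq:tail}, $X$ is compact.

If $\mathbf w$ and $\mathbf w'$ first differ at index $i$, then $\|z_{\mathbf w}-z_{\mathbf w'}\|\geq3r_i\kappa_i$ by \eqref{eq:tail}. Let $A\subseteq X_0$ have diameter at most $R$, and let $j$ be the least index with $r_j\kappa_j<R$. All points of $A$ have the same labels at indices below $j$. By \eqref{eq:tail}, $A$ lies in the $(R/j)$-neighborhood of a translate of $r_j\Gamma_j$. Lemma \ref{lem:cover} gives $\dim_A X\leq2$. Since $X$ contains a square, $\dim_N X=\dim_A X=2$.

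\subsubsection{Lipschitz maps on $X$}
Let $f\colon X\to\RR^k$ be $1$-Lipschitz, where $\RR^k$ now has the Euclidean norm. Write $f_{\mathbf w}(p)=f(p,z_{\mathbf w})$ for $p\in\Omega_{\mathbf w}$. Let $\mathcal K$ be the closure of the set of pairs $(\partial_xf_{\mathbf w}(p),\partial_yf_{\mathbf w}(p))$, taken over all sheets and all points of differentiability. It is compact. Choose $(u,v)\in\mathcal K$ with $|u|$ maximal and, subject to this, with $|v|$ maximal. For all $(\xi,\xi')\in\mathcal K$ we have $|\xi|\leq|u|$, that is,
\begin{equation}\label{eq:hor}
|\xi-u|^2\leq-2\langle u,\xi-u\rangle.
\end{equation}
Moreover, for each $\zeta>0$ there is $A_\zeta\geq0$ such that for all $(\xi,\xi')\in\mathcal K$,
\begin{equation}\label{eq:ver}
|\xi'-v|^2\leq-2\langle v,\xi'-v\rangle-A_\zeta\langle u,\xi-u\rangle+\zeta.
\end{equation}
Indeed, \eqref{eq:ver} says that $|\xi'|^2-|v|^2\leq\zeta+A_\zeta\langle u,u-\xi\rangle$. The function $\langle u,u-\xi\rangle$ is nonnegative on $\mathcal K$. On the compact subset where $|\xi'|^2-|v|^2\geq\zeta$ we have $|\xi|<|u|$, so there it has a positive minimum.

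\begin{lemma}\label{lem:rigid}
For each $n$ there are $r>0$ and a map $T\colon W\to\RR^k$ with $T(0)=0$ such that the function $F_n(x,y,w)=xu+yv+T(w)$ has the following property. For each $i\leq n$ there is $q_i\in Y$ with $q_i+rS_i\subseteq X$ and
\[
\left|\frac{f(q_i+ra)-f(q_i+ra')}r-\bigl(F_n(a)-F_n(a')\bigr)\right|\leq\frac2n\qquad(a,a'\in S_i).
\]
\end{lemma}

\begin{proof}
We use parameters $\zeta$, $M$ and $\beta$, to be fixed in this order. Choose a sheet $\mathbf w$ and a point at which $f_{\mathbf w}$ is differentiable with partial derivatives within $\beta$ of $u$ and $v$. On a square $Q_0\subseteq\Omega_{\mathbf w}$ of small side $\ell_0$ centered at this point, we have $|f_{\mathbf w}-\alpha|\leq2\beta\ell_0$. Here $\alpha$ is an affine map with partial derivatives $u$ and $v$.

Choose $j$ beyond the support of $\mathbf w$ so that the $j$th pattern is the $(n,M)$-pattern. Put $r=r_j$ and $\ell=\ell_0/r$. If $j$ is large, then $\rho\leq\beta\ell$, and $r^{-1}Q_0$ contains a rectangle $Q$ made of cells, with both sides at least $\ell/2$. For $w\in W$ and $p\in Q\cap U_w$, define
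\[
g_w(p)=r^{-1}\bigl(f(rp,\,z_{\mathbf w}+rw)-\alpha(rp)\bigr).
\]
These maps are Lipschitz, and they satisfy $|g_w-g_0|\leq\rho$ and $|g_w|\leq3\beta\ell$. Also $(u+\partial_xg_w,\,v+\partial_yg_w)\in\mathcal K$ almost everywhere.

Each row with label $w$ crosses the full width of $Q$. So the mean of $\partial_xg_w$ over its part in $Q$ has norm at most $12\beta$. By \eqref{eq:hor},
\begin{equation}\label{eq:rows}
\text{the mean of $|\partial_xg_w|^2$ over this part of the row is at most $24\beta$.}
\end{equation}
Let $g_*$ equal $g_w$ on the columns with label $w$, and take its derivatives inside the columns. Each column crosses the full height of $Q$, so the mean of $\partial_yg_*$ over $Q$ has norm at most $12\beta$. The same bound holds for the mean of $\partial_xg_0$. Integrating across each column shows that the mean of $\partial_x(g_*-g_0)$ has norm at most $2\rho/M$. By \eqref{eq:ver},
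\begin{equation}\label{eq:cols}
\frac1{|Q|}\int_Q|\partial_yg_*|^2\leq\vartheta:=24\beta+A_\zeta\Bigl(12\beta+\frac{2\rho}M\Bigr)+\zeta.
\end{equation}

Choose a cell of $Q$, a number $t\in(-\kappa,\kappa)$ and a number $t'\in(0,M)$, independently and uniformly at random. In each row of the cell, draw the horizontal segment across the cell at height $t$ above the center of the row. In each column of the cell, draw the vertical segment across the cell at distance $t'$ from the left side of the column. Let $V$ be the sum, over all these segments, of the total variation of $g_w$ along the segment, where $w$ is its label. By \eqref{eq:rows}, \eqref{eq:cols} and Fubini's theorem,
\[
\mathbb E\,V\leq\Bigl(\sum_{i\leq n}|S_i|\Bigr)|W|M\sqrt{24\beta}+|W|\,nH\sqrt\vartheta.
\]
Taking $\zeta$ small, then $M$ large, and then $\beta$ small, we make this less than $1/n$. Fix an outcome with $V\leq1/n$.

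Every horizontal segment with label $w$ crosses the vertical segment with label $w$. So $g_w$ is within $1/n$ of a constant $c_w$ on all the segments with label $w$. Put $T(w)=c_w-c_0$. Let $p_i$ be the point on the vertical midline of the cell at height $(i-\frac12)H+t$ above its bottom. For $a=(a_1,a_2,w)\in S_i$, the point $p_i+(a_1,a_2)$ lies on a horizontal segment with label $w$. Thus $q_i=(rp_i,z_{\mathbf w})$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Clearly $\dim_L X\leq\dim Y$. Suppose that $f\colon X\to\RR^k$ is $1$-Lipschitz and Lipschitz light with constant $C$, where $k<\dim Y$.

Any two points $a,a'\in\mathcal D$ form a chain. So Lemma \ref{lem:rigid} gives
\[
|F_n(a)-F_n(a')|\leq\|a-a'\|+2/n
\]
for all large $n$. Also $F_n(0)=0$. A subsequence of the $F_n$ therefore converges pointwise on $\mathcal D$ to a $1$-Lipschitz map, which extends to $F\colon Y\to\RR^k$.

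Let $S_i$ be a chain from $a$ to $b\neq a$ with $m>C$ steps. Then $q_i+rS_i$ is an $(r\|a-b\|/m)$-path of diameter $r\|a-b\|$. By lightness, its image under $f$ has diameter at least $r\|a-b\|/C$. Letting $n\to\infty$ gives
\[
\diam F([a,b])\geq\|a-b\|/C
\]
for $a,b\in\mathcal D$, and by continuity for all $a,b\in Y$.

By Rademacher's theorem, the restriction of $F$ to a $(k+1)$-dimensional subspace is differentiable at some point. The derivative there has a non-trivial kernel. Short segments through that point in a direction of the kernel contradict the last inequality.
\end{proof}

\subsection{Subsets of Euclidean space}

\begin{proof}[Proof of Corollary \ref{cor:Rn}]
No other pairs occur, by Theorem \ref{thm:banach} and the facts in Section \ref{sec:notation}. A point and a segment realize $(0,0)$ and $(1,1)$. For $2\leq a\leq b\leq n$, take the union in $\RR^b$ of an $a$-dimensional cube and the set given by Theorem \ref{thm:two}. Its Lipschitz dimension is $b$. Its Nagata dimension is $a$, since the Nagata dimension of a finite union is the maximum of those of its parts \cite[Theorem 2.7]{LS}.

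A subset of $\RR^n$ is porous exactly when its Assouad dimension is less than $n$ \cite[Theorem 5.2]{Luu}. So porous subsets of $\RR^2$ have Nagata dimension at most one, and Theorem \ref{thm:banach} applies to them. For $n\geq3$, the set of Theorem \ref{thm:two} is porous and has Lipschitz dimension $n$.
\end{proof}

The condition in Theorem \ref{thm:main} is not necessary in higher dimensions, as the plane shows. We do not know the right replacement.

\begin{question}
Is there a characterization like Theorem \ref{thm:char} of the spaces of Lipschitz dimension at most $n$, for $n\geq2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bate} D.~Bate. Purely unrectifiable metric spaces and perturbations of Lipschitz functions. \emph{Acta Math.}, 224:1--65, 2020.

\bibitem{CK10} J.~Cheeger and B.~Kleiner. Differentiating maps into $L^1$, and the geometry of BV functions. \emph{Ann. of Math. (2)}, 171:1347--1385, 2010.

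\bibitem{CK13} J.~Cheeger and B.~Kleiner. Realization of metric spaces as inverse limits, and bilipschitz embedding in $L_1$. \emph{Geom. Funct. Anal.}, 23:96--133, 2013.

\bibitem{Dav21} G.~C. David. On the Lipschitz dimension of Cheeger--Kleiner. \emph{Fund. Math.}, 253:317--358, 2021. arXiv:1908.04421.

\bibitem{Dav23} G.~C. David. A non-injective Assouad-type theorem with sharp dimension. arXiv:2301.06467, 2023.

\bibitem{Enflo} P.~Enflo. Banach spaces which can be given an equivalent uniformly convex norm. \emph{Israel J. Math.}, 13:281--288, 1972.

\bibitem{EBJ} S.~Eriksson-Bique and N.~Joutsenlahti. Quantitative non-embeddability theorems and metric embeddings of slit carpets. arXiv:2605.27026, 2026.

\bibitem{Fre} D.~M. Freeman. Weak quasicircles have Lipschitz dimension 1. \emph{Ann. Fenn. Math.}, 47:283--303, 2022.

\bibitem{FG} D.~M. Freeman and C.~Gartland. Lipschitz functions on unions and quotients of metric spaces. arXiv:2212.08707, 2022.

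\bibitem{Gale} D.~Gale. The game of Hex and the Brouwer fixed-point theorem. \emph{Amer. Math. Monthly}, 86:818--827, 1979.

\bibitem{Gigli} N.~Gigli. The splitting theorem in non-smooth context. arXiv:1302.5555, 2013.

\bibitem{GMS} N.~Gigli, A.~Mondino, and G.~Savar\'e. Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows. \emph{Proc. Lond. Math. Soc. (3)}, 111:1071--1129, 2015.

\bibitem{HLD} E.~Hakavuori and E.~Le~Donne. Blowups and blowdowns of geodesics in Carnot groups. arXiv:1806.09375, 2018.

\bibitem{James} R.~C. James. Some self-dual properties of normed linear spaces. In \emph{Symposium on Infinite-Dimensional Topology}, Ann. of Math. Studies 69, pages 159--175. Princeton Univ. Press, 1972.

\bibitem{JS} W.~B. Johnson and G.~Schechtman. Diamond graphs and super-reflexivity. \emph{J. Topol. Anal.}, 1:177--189, 2009.

\bibitem{Laakso} T.~J. Laakso. Plane with $A_\infty$-weighted metric not bi-Lipschitz embeddable to $\RR^N$. \emph{Bull. London Math. Soc.}, 34:667--676, 2002.

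\bibitem{LP} U.~Lang and C.~Plaut. Bilipschitz embeddings of metric spaces into space forms. \emph{Geom. Dedicata}, 87:285--307, 2001.

\bibitem{LS} U.~Lang and T.~Schlichenmaier. Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions. \emph{Int. Math. Res. Not.}, (58):3625--3655, 2005.

\bibitem{LL} J.-M. Lasry and P.-L. Lions. A remark on regularization in Hilbert spaces. \emph{Israel J. Math.}, 55:257--266, 1986.

\bibitem{LDR} E.~Le~Donne and T.~Rajala. Assouad dimension, Nagata dimension, and uniformly close metric tangents. \emph{Indiana Univ. Math. J.}, 64:21--54, 2015.

\bibitem{Luu} J.~Luukkainen. Assouad dimension: antifractal metrization, porous sets, and homogeneous measures. \emph{J. Korean Math. Soc.}, 35:23--76, 1998.

\bibitem{OAI} OpenAI. A doubling Hilbert subset with no finite-dimensional bi-Lipschitz embedding. Preprint, September 2026. \url{https://github.com/openai/math}.

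\bibitem{Ost} M.~I. Ostrovskii. On metric characterizations of the Radon--Nikod\'ym and related properties of Banach spaces. \emph{J. Topol. Anal.}, 6:441--464, 2014.

\end{thebibliography}

\end{document}
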